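\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\begin{document}

\title{Landau damping in the Kuramoto model\\ via complex frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fernandez, G\'erard-Varet and Giacomin on the continuum Kuramoto model: if the uniform state satisfies the linear stability criterion, then the order parameter of every small $C^n$ perturbation decays like $t^{-n}$. The position of each oscillator on the unit circle extends, as a function of its frequency, to a holomorphic function bounded by $1$ on a half plane. This bound replaces all estimates on the derivatives or on the hierarchy of Fourier modes of the solution, and the theorem reduces to one scalar quadratic inequality.
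\end{abstract}

{\small
\noindent
2010 \textit{Mathematics Subject Classification:} 35Q92, 35B40, 45D05, 34C15

\noindent
\textit{Keywords:} Kuramoto model, Landau damping, Riccati equation, Volterra integral equation
}

\section{Introduction}
The Kuramoto model \cite{K84} describes how oscillators with different natural frequencies can synchronize through a mean field. The phases $\theta_1,\dots,\theta_N\in\T^1=\R/2\pi\Z$ obey
\[
\frac{d\theta_i}{dt}=\omega_i+\frac{K}{N}\sum_{j=1}^N\sin (\theta_j-\theta_i),
\]
where $K\geq 0$ is the coupling strength and the frequencies $\omega_i$ are sampled from a density $g$. In the limit $N\to\infty$, the uniform distribution of phases is stationary, and the coherence of the population is measured by the first Fourier coefficient $R(t)$ of the phase distribution, called the order parameter. We refer to \cite{S00} for the phenomenology and to \cite{DF18} for a survey of rigorous results.

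Strogatz, Mirollo and Matthews \cite{SMM92} found that, for the linearized dynamics below the synchronization threshold, $R(t)$ solves a Volterra equation and decays by the mechanism of Landau damping. The nonlinear problem was studied by Chiba \cite{C15} for special densities $g$. For general densities of finite smoothness, it was solved by Fernandez, G\'erard-Varet and Giacomin \cite{FGG16} and, independently, by Dietert \cite{D16}. Analytic data at small coupling are treated in \cite{BCM16}.

These two general proofs control the whole solution in order to control $R$. The one in \cite{FGG16}, modelled on \cite{FR16}, uses energy estimates to propagate two Sobolev norms, one bounded and one growing linearly, together with the decay of $R$. The one in \cite{D16} propagates pointwise bounds on the infinite hierarchy of Fourier modes, with a time-dependent weight that changes from one mode to the next; its linear step rests on Gel'fand's theorem for resolvents in weighted $L^1$ algebras. The later work on partially locked states \cite{DFG18,D17} relies on weighted energy estimates for the same hierarchy.

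In this paper, we prove the main theorem of \cite{FGG16} without propagating any norm of the density. Let $w(t,\theta,\omega)$ be the position on the unit circle of the oscillator with initial phase $\theta$ and frequency $\omega$. The derivatives of $w$ in $\omega$ grow with time. However, $w$ solves a Riccati equation, which makes sense for complex $\omega$ and keeps $|w|\leq 1$ when ${\rm Im}\,\omega\leq 0$. A bounded holomorphic factor does not affect the decay of a Fourier integral, however fast it oscillates on the real axis. It follows that the nonlinear term of the Volterra equation has a small kernel that decays like $(1+t-s)^{-n}$, and a continuity argument on the single quantity $\sup(1+t)^n|R(t)|$ concludes.

Several ingredients have antecedents. The Riccati, or M\"obius, structure of the characteristics goes back to \cite{WS94,MMS09}. Its continuation to a half plane of frequencies and the invariance of the unit disc are due to Ott and Antonsen \cite{OA08,OA09}, who use them to evaluate integrals by residues when $g$ and the data are analytic. Characteristics serve in \cite{BCM14} to construct damped solutions with prescribed asymptotics, and the idea of placing nonlinear terms in the Volterra kernel appears in \cite{D17}. Our estimate of Fourier integrals is a one-sided, dual form of Bohr's inequality \cite{B35}, and the linear estimate is classical in substance \cite{GLS90}. What appears to be new is the use of the half plane bound for data that are not analytic, as a substitute for the propagation of regularity. All these ingredients are proved below. Beyond elementary analysis, we only use the Plancherel theorem and the $L^2$ Paley--Wiener theorem.

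Section 2 fixes the setting and Section 3 states the results. Section 4 derives the Volterra equation from the characteristics and estimates its terms. Section 5 contains the continuity argument.

\section{The continuum Kuramoto equation}
The unknown is a function $\rho(t,\theta,\omega)\geq 0$ such that $\int_{\T^1}\rho(t,\theta,\omega)d\theta=1$ for every $\omega\in\R$. It solves
\begin{equation}
\partial_t\rho+\partial_\theta\left(\Big(\omega+K\,{\rm Im}\big(\overline{R(t)}e^{-i\theta}\big)\Big)\rho\right)=0,
\qquad
R(t)=\int_{\T^1\times\R}e^{-i\theta}\rho(t,\theta,\omega)g(\omega)d\theta d\omega.
\label{PDE}
\end{equation}
This is the equation of \cite{FGG16}, since ${\rm Im}(\overline{R}e^{-i\theta})=\int\sin(\vartheta-\theta)\rho(t,\vartheta,\omega)g(\omega)d\vartheta d\omega$. As in that paper, we work with the unique global solution issued from a $C^n$ initial density \cite{L05}. The function $R$ is continuous and $|R|\leq 1$. We write
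\[
\rho(0,\theta,\omega)=\frac1{2\pi}+r(\theta,\omega),\qquad p=r\cdot g,\qquad f=\rho(0)\cdot g=\frac{g}{2\pi}+p .
\]

For a function $u$ on the cylinder $\T^1\times\R$, set
\[
\|u\|_{{\cal H}^n}^2=\sum_{j+k\leq n}\big\|\sqrt{1+\omega^2}\,\partial_\theta^{j}\partial_\omega^{k}u\big\|_{L^2}^2,
\qquad
\|u\|_{\ast}=\sum_{k=0}^n\binom{n}{k}\|\partial_\omega^ku\|_{L^1}.
\]
The same symbols are used for functions of $\omega$ alone, the integrals being then taken over $\R$. In both cases, the Cauchy--Schwarz inequality gives
\begin{equation}
\|u\|_\ast\leq c_n\|u\|_{{\cal H}^n},\qquad c_n=2^n\sqrt2\,\pi .
\label{NORMS}
\end{equation}

The Fourier transform is $\widehat u(t)=\int_\R u(\omega)e^{-i\omega t}d\omega$, and $\Pi^-=\{\omega\in\C:{\rm Im}\,\omega\leq 0\}$ is the closed lower half plane. Convolution on $\R^+=[0,+\infty)$ is denoted by $(u\ast v)(t)=\int_0^tu(t-s)v(s)ds$. For $n\geq 2$, the weight $h(t)=(1+t)^{-n}$ satisfies
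\begin{equation}
\int_{\R^+}h\leq 1\qquad\text{and}\qquad (h\ast h)(t)\leq 2h(t/2)\int_{\R^+}h\leq 2^{n+1}h(t).
\label{WEIGHT}
\end{equation}

\section{Main results}
If $\|g\|_{{\cal H}^n}<+\infty$, then $(1+t)^n\widehat g\in L^2(\R^+)$ by the Plancherel theorem. In particular $\widehat g\in L^1(\R^+)$, so that the criterion below makes sense.
\begin{Thm}
Let $n\geq 2$ be an integer and let $g\in C^n(\R)$ be a probability density with $\|g\|_{{\cal H}^n}<+\infty$. Let $K\geq 0$ satisfy
\begin{equation}
1-\frac{K}{2}\int_{\R^+}\widehat{g}(t)e^{-i\omega t}dt\neq 0,\quad \forall \omega\in \Pi^-.
\label{STAB}
\end{equation}
There are $\epsilon_K,C_K>0$ such that, for every initial density $\frac1{2\pi}+r$ of class $C^n$ with $\|r\cdot g\|_{{\cal H}^n}\leq\epsilon_K$, the solution of \eqref{PDE} satisfies
\[
|R(t)|\leq \frac{C_K\|r\cdot g\|_{{\cal H}^n}}{(1+t)^{n}},\quad\forall t\in\R^+.
\]
\label{MAIN}
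\end{Thm}
The proof is given in Section \ref{S-BOOT}. We make a few comments on the statement.
\begin{itemize}
\item Theorem \ref{MAIN} contains Theorem 3.1 of \cite{FGG16}, where it is also assumed that $n\geq 4$ and $\int_{\R^+}t^n|\widehat g(t)|dt<+\infty$. The lower regularity is not in itself new: under the corresponding moment condition, \cite{D16} covers all real exponents larger than $1$.
\item The perturbation enters the estimates only through $\|r\cdot g\|_\ast$, which involves no derivative in $\theta$.
\item The argument uses the fact that the interaction has a single harmonic, and it is aimed at the order parameter. We do not revisit the convergence of the density in the moving frame \cite[Corollary 3.3]{FGG16}.
\end{itemize}
The same estimates give the companion result for large perturbations \cite[Proposition 3.2]{FGG16}, with an explicit threshold.
\begin{Pro}
Let $n$ and $g$ be as in Theorem \ref{MAIN}, and let $\frac1{2\pi}+r$ be any initial density of class $C^n$ with $\|r\cdot g\|_{{\cal H}^n}<+\infty$. Then $R(t)=O(t^{-n})$ whenever
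\[
0\leq K<K_r:=\frac{2^{-n}}{2\|g\|_\ast+\|r\cdot g\|_\ast}.
\]
\label{LARGE}
\end{Pro}

\section{Dynamics of the order parameter}
Throughout this section, $n$ and $g$ are as in Theorem \ref{MAIN} and $\|p\|_\ast<+\infty$. No smallness is assumed, and the criterion \eqref{STAB} is only needed in Section \ref{S-LIN}.

\subsection{Characteristics and the Volterra equation}
Let $\Theta(t,\theta,\omega)$ be the characteristic of \eqref{PDE} that starts from $\theta$, that is,
\[
\partial_t\Theta=\omega+\frac{K}{2i}\left(\overline{R}e^{-i\Theta}-Re^{i\Theta}\right),\qquad\Theta(0)=\theta .
\]
The function $w=e^{-i\Theta}$ solves the Riccati equation
\begin{equation}
\partial_tw=-i\omega w+\frac K2\left(R-\overline{R}w^2\right),\qquad w(0)=e^{-i\theta},
\label{RICCATI}
\end{equation}
whose integral form is
\begin{equation}
w(t)=e^{-i(\theta+\omega t)}+\frac K2\int_0^te^{-i\omega(t-s)}\left(R(s)-\overline{R(s)}w(s)^2\right)ds.
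\label{DUHAMEL}
\end{equation}
Equation \eqref{PDE} transports the measure $\rho\,d\theta$ along the characteristics, hence
\[
R(t)=\int_{\T^1\times\R}w(t,\theta,\omega)f(\theta,\omega)d\theta d\omega .
\]
We multiply \eqref{DUHAMEL} by $f$ and integrate. Since $\int_{\T^1}fd\theta=g$ and $\int_{\T^1}e^{-i\theta}d\theta=0$, we obtain the Volterra equation
\begin{equation}
R=G\ast R+F,\qquad G=\frac K2\,\widehat g|_{\R^+},
\label{VOLTERRA}
\end{equation}
where
\begin{align}
F(t)&=\int_{\T^1\times\R}e^{-i(\theta+\omega t)}p\,d\theta d\omega-\frac K2\int_0^tQ(s,t-s)\overline{R(s)}ds,\label{DEFF}\\
Q(s,\tau)&=\int_{\T^1\times\R}e^{-i\omega\tau}w(s,\theta,\omega)^2f\,d\theta d\omega.\label{DEFQ}
\end{align}

We now keep the function $R$ fixed and let $\omega$ be complex in \eqref{RICCATI}. Let ${\cal A}$ be the space of bounded continuous functions on $\Pi^-$ that are holomorphic in its interior, with the norm $\|W\|_\infty=\sup_{\Pi^-}|W|$.
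\begin{Lem}
The function $w$ extends continuously to $\R^+\times\T^1\times\Pi^-$, with $w(t,\theta,\cdot)\in{\cal A}$ for all $t$ and $\theta$. On this domain,
\[
|w|\leq 1\qquad\text{and}\qquad\big|w(t,\theta,\omega)-e^{-i(\theta+\omega t)}\big|\leq K\int_0^t|R(s)|ds .
\]
\label{DISC}
\end{Lem}
{\sl Proof.} Consider the linear system
\[
\partial_ta=-i\omega a+\frac K2Rb,\qquad\partial_tb=\frac K2\overline{R}a,\qquad (a,b)(0)=(e^{-i\theta},1).
\]
Its Picard iterates are polynomials in $\omega$ and converge locally uniformly. The solution is therefore global, continuous in $(t,\theta,\omega)$ and entire in $\omega$. By uniqueness, $(a,b)$ never equals $(0,0)$. For $\omega\in\Pi^-$, we have
\[
\partial_t\left(|b|^2-|a|^2\right)=-2\,{\rm Im}(\omega)|a|^2\geq 0,
\]
so that $|a|\leq|b|$ and $b\neq0$. The quotient $a/b$ solves \eqref{RICCATI}, hence it is the required extension of $w$, and it has modulus at most $1$. The second inequality follows from \eqref{DUHAMEL}, in which $|e^{-i\omega(t-s)}|\leq 1$. \hfill $\Box$

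\subsection{Fourier integrals with a holomorphic factor. Application to the nonlinear term}
The next lemma is the reason why no derivative of $w$ has to be estimated.
\begin{Lem}
If $W\in{\cal A}$, $u\in C^n(\R)$ and $\|u\|_\ast<+\infty$, then
\[
\left|\int_\R e^{-i\omega t}W(\omega)u(\omega)d\omega\right|\leq\|W\|_\infty\|u\|_\ast\,h(t),\quad\forall t\in\R^+.
\]
\label{OSC}
\end{Lem}
{\sl Proof.} The case $t=0$ is clear. Fix $t>0$, let $U(\omega)=e^{-i\omega t}W(\omega)$ and define
\[
\phi_k(y)=\int_\R U(\omega-iy)u^{(k)}(\omega)d\omega,\qquad y\geq 0,\quad 0\leq k\leq n.
\]
These functions are continuous and satisfy
\begin{equation}
|\phi_k(y)|\leq e^{-ty}\|W\|_\infty\|u^{(k)}\|_{L^1}.
\label{PHI}
\end{equation}
By Cauchy's estimate, $U'$ is bounded on each half plane ${\rm Im}\,\omega\leq-\delta<0$. For $k<n$, the function $u^{(k)}$ vanishes at infinity, because it is integrable along with its derivative. For $y>0$ and $k<n$, we may thus differentiate under the integral and integrate by parts:
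\[
\phi_k'(y)=-i\int_\R U'(\omega-iy)u^{(k)}(\omega)d\omega=i\phi_{k+1}(y).
\]
Hence $|\phi_k(y)|\leq\int_y^{+\infty}|\phi_{k+1}|$ for all $y\geq0$. Integrating \eqref{PHI} $k$ times, we get
\[
t^k|\phi_0(0)|\leq\|W\|_\infty\|u^{(k)}\|_{L^1},\qquad 0\leq k\leq n.
\]
It remains to multiply by $\binom nk$ and to sum over $k$. \hfill $\Box$

\medskip
We apply the lemma for fixed $\theta$ and then integrate over $\T^1$ when needed. The choice $W=1$ gives
\begin{equation}
|G(t)|\leq\frac K2\|g\|_\ast h(t)\qquad\text{and}\qquad\left|\int_{\T^1\times\R}e^{-i(\theta+\omega t)}p\,d\theta d\omega\right|\leq\|p\|_\ast h(t).
\label{FREE}
\end{equation}
To estimate $Q$, we use $\int_{\T^1}e^{-2i\theta}d\theta=0$ to write
\[
Q(s,\tau)=\int_{\T^1\times\R}e^{-i\omega\tau}w(s)^2\,p\,d\theta d\omega
+\int_{\T^1\times\R}e^{-i\omega\tau}\left(w(s)^2-e^{-2i(\theta+\omega s)}\right)\frac{g}{2\pi}\,d\theta d\omega .
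\]
By Lemma \ref{DISC}, the functions $w(s)^2$ and $w(s)^2-e^{-2i(\theta+\omega s)}$ belong to ${\cal A}$, with norms at most $1$ and $2K\int_0^s|R|$ respectively. Lemma \ref{OSC} then yields our main estimate:
\begin{equation}
|Q(s,\tau)|\leq\left(\|p\|_\ast+2K\|g\|_\ast\int_0^s|R|\right)h(\tau),\quad\forall s,\tau\in\R^+.
\label{KEY}
\end{equation}

\subsection{Polynomial decay for the linear equation}\label{S-LIN}
We use the following form of the Paley--Wiener theorem \cite[Theorem 19.2]{R87}: if $\Lambda$ is holomorphic for ${\rm Im}\,\omega<0$ and $\sup_{y>0}\|\Lambda(\cdot-iy)\|_{L^2(\R)}<+\infty$, then there is $\Gamma\in L^2(\R^+)$ such that $\Lambda(\omega)=\int_{\R^+}\Gamma(t)e^{-i\omega t}dt$ for ${\rm Im}\,\omega<0$.
\begin{Pro}
Assume \eqref{STAB}. There is a constant $A\geq1$, depending only on $n$, $g$ and $K$, such that any continuous functions $R$ and $F$ related by \eqref{VOLTERRA} satisfy
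\[
\sup_{t\in[0,T]}(1+t)^n|R(t)|\leq A\sup_{t\in[0,T]}(1+t)^n|F(t)|,\quad\forall T\geq0.
\]
\label{LINEAR}
\end{Pro}
{\sl Proof.} Let $L(\omega)=\int_{\R^+}G(t)e^{-i\omega t}dt$. Since $G\in L^1(\R^+)$, we have $L\in{\cal A}$, and $L(\omega)\to0$ as $|\omega|\to+\infty$ in $\Pi^-$ (this is clear for step functions and follows in general by density). By \eqref{STAB}, $|1-L|$ is therefore bounded below on $\Pi^-$.

The function $\Lambda=L/(1-L)$ is thus dominated by a multiple of $|L|$. As $\|L(\cdot-iy)\|_{L^2}\leq\sqrt{2\pi}\|G\|_{L^2}$, the Paley--Wiener theorem applies to $\Lambda$ and provides $\Gamma\in L^2(\R^+)$. Letting $y\to0$ shows that $\Lambda|_\R$ is the Fourier transform of $\Gamma$, extended by zero. The identity $\Lambda=L+\Lambda L$ then reads
\begin{equation}
\Gamma=G+\Gamma\ast G .
\label{RESOLVENT}
\end{equation}

Recall that $(1+t)^nG\in L^2(\R^+)$. Hence, on the real axis, the derivatives of $L$ of order at most $n$ are in $L^2$, and those of order less than $n$ are bounded. By the chain rule, $\Lambda^{(n)}$ is a linear combination of products
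\[
(1-L)^{-m-1}L^{(k_1)}\cdots L^{(k_m)},\qquad k_j\geq1,\quad k_1+\dots+k_m=n .
\]
In each of them, a derivative of highest order is in $L^2$ and all the other factors are bounded. So $\Lambda^{(n)}\in L^2(\R)$, which means that $(1+t)^n\Gamma\in L^2(\R^+)$. Using \eqref{RESOLVENT}, \eqref{FREE}, the inequality $1+t\leq(1+t-s)(1+s)$ and the Cauchy--Schwarz inequality, we obtain
\[
(1+t)^n|\Gamma(t)|\leq\frac K2\|g\|_\ast+\|\Gamma/h\|_{L^2}\|G/h\|_{L^2}=:C .
\]

Finally, convolving \eqref{VOLTERRA} with $\Gamma$ and using \eqref{RESOLVENT} gives $G\ast R=\Gamma\ast F$, that is, $R=F+\Gamma\ast F$. By \eqref{WEIGHT}, the statement holds with $A=1+2^{n+1}C$. \hfill $\Box$

\section{Continuity argument, proofs of the main results}\label{S-BOOT}
The only quantity to be controlled is
\[
M(T)=\sup_{t\in[0,T]}(1+t)^n|R(t)|.
\]
It is finite and continuous in $T$, because $R$ is continuous.

\subsection{Proof of Theorem \ref{MAIN}}
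Let $\epsilon>0$ be such that $\|p\|_\ast\leq\epsilon$, fix $T\geq 0$ and write $M=M(T)$. On $[0,T]$ we have $|R|\leq Mh$, hence $\int_0^T|R|\leq M$. Inserting \eqref{FREE} and \eqref{KEY} into \eqref{DEFF} and using \eqref{WEIGHT}, we find
\[
(1+t)^n|F(t)|\leq\epsilon+2^nK\left(\epsilon+2K\|g\|_\ast M\right)M,\quad\forall t\in[0,T].
\]
Proposition \ref{LINEAR} now gives
\begin{equation}
M\leq B\left(\epsilon+\epsilon M+M^2\right),\qquad B=A\max\left\{1,\,2^nK,\,2^{n+1}K^2\|g\|_\ast\right\}\geq1.
\label{QUAD}
\end{equation}

Suppose that $6B^2\epsilon<1$. Then $M(T)$ never takes the value $2B\epsilon$, since \eqref{QUAD} would imply
\[
2B\epsilon\leq B\epsilon\left(1+2B\epsilon+4B^2\epsilon\right)<2B\epsilon .
\]
As $M(0)=|R(0)|\leq\epsilon$, continuity forces $M(T)<2B\epsilon$ for all $T$. Letting $\epsilon$ decrease to $\|p\|_\ast$, we conclude that
\[
|R(t)|\leq 2B\|p\|_\ast(1+t)^{-n},\quad\forall t\in\R^+,
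\]
whenever $6B^2\|p\|_\ast<1$. In view of \eqref{NORMS}, the theorem holds with $\epsilon_K=(7B^2c_n)^{-1}$ and $C_K=2Bc_n$. \hfill $\Box$

\subsection{Proof of Proposition \ref{LARGE}}
We apply Lemma \ref{OSC} directly to \eqref{DEFQ}. Since $|w|\leq1$, this gives $|Q(s,\tau)|\leq(\|g\|_\ast+\|p\|_\ast)h(\tau)$. Together with \eqref{VOLTERRA}, \eqref{DEFF}, \eqref{FREE} and \eqref{WEIGHT}, it follows that
\[
M(T)\leq\|p\|_\ast+2^nK\left(2\|g\|_\ast+\|p\|_\ast\right)M(T)=\|p\|_\ast+\frac{K}{K_r}M(T).
\]
For $K<K_r$, we obtain $M(T)\leq\|p\|_\ast/(1-K/K_r)$ for every $T$. \hfill $\Box$

\end{document}
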